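\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}

\title{Distribution of Mutual Information for Log-Concave Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mutual information (MI) between the input and output of a channel is a
random variable, whose distribution is known explicitly when signal and noise
are both Gaussian. We show that for any log-concave signal in any additive
log-concave noise this distribution is controlled by the average mutual
information (AMI), viewed as a function of the signal amplitude $\lambda$.
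Sibson's information of order $\alpha$ lies between the AMI at $\lambda$ and the
AMI at $\alpha\lambda$. This bounds both tails of the distribution, and it shows
that the variance of MI is at most $2m$, where $m$ is the slope of the AMI
against $\log\lambda$. For Gaussian noise the variance lies between $m/2$ and
$3m/2$, and so it never exceeds three times the AMI. The factors $\alpha$, $2$,
$1/2$ and $3/2$ are the best possible, and none depends on the dimension. We
discuss the implications for coding and for time series.
\end{abstract}

\maketitle

Information theory~\cite{shannon} assigns to each pair of transmitted and
received symbols a number, their MI, which says how much the second reveals
about the first. The average of this number sets the rate at which a channel can
be used over long times. Its fluctuations set what can be achieved with a
message of finite length~\cite{ppv}, and they tell us whether the average is
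typical of the symbols we actually see.

The same issue arises in the analysis of time series, where the AMI between two
measurements is used to choose a time delay~\cite{fraser}. With this in mind
Abarbanel, Masuda, Rabinovich and Tumer~\cite{amrt} proposed to study the whole
distribution of MI. They evaluated it for a Gaussian signal in Gaussian noise,
and found that its width remains of order unity while the AMI grows without
bound. For Gaussian vectors of any dimension the distribution is determined by
the canonical correlations~\cite{pinsker,huffmann,czyz}. For other continuous
signals one generally has to resort to sampling~\cite{czyz}.

Much less is known about the next natural class, the log-concave distributions.
These include uniform, exponential, Laplace and logistic laws, and Gaussians
confined to convex sets. For such a density $p$ on $\mathbb{R}^n$ the variable
$\log p$ is concentrated~\cite{bobkov} and has variance at most $n$, a result of
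Nguyen and of Wang~\cite{fmw}. Applied to the noise and the output separately,
this bounds the variance of MI by $4n$. Tail bounds on the same scale are given
in~\cite{hsieh}, where the dimension is removed only under a further assumption
of exp-concavity. Such estimates ignore the cancellation between noise and
output. They are the same for a channel which conveys nothing as for a perfect
one, and they say nothing about waveforms. For Gaussian noise Venkat and
Weissman~\cite{venkat} found the variance of the difference between MI and an
accumulated estimation error, but not that of MI itself.

How much, then, does the AMI tell us about the distribution of MI? We show here
that for log-concave signals and noise it bounds both tails, with no reference to
the dimension, and that for Gaussian noise it fixes the variance to within a
factor of three.

We consider the channel
\be
r=\lambda s+z,\qquad \lambda>0,
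\label{channel}
\ee
with $s$ and $z$ independent vectors in $\mathbb{R}^n$. The noise $z$ has a
log-concave density $p$. The law $\mu$ of the signal $s$ has a log-concave
density on an affine subspace of dimension $k\le n$. Linear maps preserve
log-concavity, so any linear filter may be absorbed in $s$, and the components of
$s$ or of $z$ need not be independent. The output density $P_R$ is then
log-concave as well. In natural units the MI and the AMI are
\be
x=\log\frac{p(r-\lambda s)}{P_R(r)},\qquad A(\lambda)=\av{x}=h(r)-h(z),
\ee
where $h$ is differential entropy. Log-concave densities decay exponentially, so
these quantities are finite. We write $P_I(x)$ for the distribution of $x$, and
\be
m=\liminf_{\epsilon\downarrow0}\frac{A(e^\epsilon\lambda)-A(\lambda)}{\epsilon}
\ee
for the slope of the AMI. This is $\lambda A'(\lambda)$ wherever the derivative
exists. We will see that $0\le m\le k$, so $m$ may be thought of as the number of
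degrees of freedom of the signal which are resolved at the output.

In the example of~\cite{amrt}, a scalar Gaussian signal with signal to noise
ratio $S/N$, we have $A=\frac12\log(1+S/N)$, $m=S/(S+N)$, and
\be
P_I(x)=\frac{1}{\pi\sqrt m}K_0\Bigl(\frac{|x-A|}{\sqrt m}\Bigr).
\ee
(The preprint of~\cite{amrt} has $m$ in place of $\sqrt m$. The form given here
agrees with~\cite{pinsker,huffmann}.) Thus $\Var x=m$. It is this relation
between width and slope which survives in general.

Our first result concerns Sibson's information~\cite{sibson} of order
$\alpha=1/b\ne1$. This is $A_\alpha(\lambda)=\log G(b,\lambda)/(1-b)$, where
\be
G(b,\lambda)=\int dr\,\Bigl[\int\mu(ds)\,p(r-\lambda s)^{1/b}\Bigr]^b .
\ee
For every channel~(\ref{channel}) and every $b>0$,
\be
(1-b)A(\lambda)\le\log G(b,\lambda)\le(1-b)A(\lambda/b).
\label{main}
\ee
In other words, $A_\alpha(\lambda)$ lies between $A(\lambda)$ and
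$A(\alpha\lambda)$. The left inequality is familiar and holds for any channel.
The right one is new. From it we obtain, for $0<\theta<1$,
\begin{align}
\log\av{e^{\theta x}}&\le\theta A\bigl(\lambda/(1-\theta)\bigr),\nonumber\\
\log\av{e^{-\theta x}}&\le-\theta A\bigl((1-\theta)\lambda\bigr).
\label{mgf}
\end{align}
So for $u>0$ the MI exceeds $A(\lambda/(1-\theta))+u$ with probability at most
$e^{-\theta u}$, and it falls below $A((1-\theta)\lambda)-u$ with probability at
most $e^{-\theta u}$. We also obtain
\be
\Var x\le2m\le2k .
\label{vargen}
\ee

Our second result is for Gaussian noise, where the width is bounded from both
sides. For every log-concave signal,
\be
\tfrac12\,m\le\Var x\le\tfrac32\,m\le3A,
\label{vargauss}
\ee
and for every $u>0$,
\be
\Prob\bigl\{|x-A|>2\sqrt{mu}+2u\bigr\}\le2e^{-u}.
\label{tail}
\ee
We will show by examples that the factor $\alpha$, the constant $2$ in
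Eq.~(\ref{vargen}), and the constants $1/2$ and $3/2$ in Eq.~(\ref{vargauss})
cannot be improved.

To derive Eq.~(\ref{main}) we first relate $G$ to the distribution of MI. The
conditional law of $s$ given $r$ is $e^x\mu(ds)$, so
\be
G(b,\lambda)=\Bigl\langle\,\av{e^{(1/b-1)x}\,|\,r}^{\,b}\Bigr\rangle .
\label{Gx}
\ee
Two applications of Jensen's inequality give the left side of Eq.~(\ref{main}).
Also $G(1,\lambda)=1$. Since $p(r-\lambda s)^{1/b}$ is bounded by a multiple of
$e^{-c|r|+c\lambda|s|}$ for all small $c>0$, $G$ is finite.

For the right side we need the Pr\'ekopa--Leindler inequality~\cite{prekopa}.
Let $\eta_0,\eta_1>0$ sum to one, and let the nonnegative functions $f,f_0,f_1$
satisfy $f(\eta_0s_0+\eta_1s_1)\ge f_0(s_0)^{\eta_0}f_1(s_1)^{\eta_1}$ for all
$s_0,s_1$. Then for log-concave $\mu$
\be
\int f\,d\mu\ge\Bigl(\int f_0\,d\mu\Bigr)^{\eta_0}
\Bigl(\int f_1\,d\mu\Bigr)^{\eta_1}.
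\label{PL}
\ee
A consequence is Pr\'ekopa's theorem that marginals of log-concave functions are
log-concave. Fradelizi, Madiman and Wang~\cite{fmw} used this theorem to treat
$\int p^\alpha$, by rescaling the variable together with the exponent. We borrow
that idea, but we rescale only the signal. This produces no Jacobian, which is
why the dimension drops out. (See~\cite{fernandez,bednorz} for other comparisons
of informations at two orders or temperatures under log-concavity, and
\cite{milanian} for $A_\alpha$ in Gaussian noise.)

Fix $\kappa>0$ and consider
\be
F(r,b)=\Bigl[\int\mu(ds)\,p(r-b\kappa s)^{1/b}\Bigr]^b .
\ee
We claim that $F$ is log-concave jointly in $r$ and $b$. Take two points
$(r_j,b_j)$, $j=0,1$, and positive weights $a_j$ with sum one. Put
$r=\sum a_jr_j$, $b=\sum a_jb_j$, and $\eta_j=a_jb_j/b$. The $\eta_j$ also sum to
one, and for $s=\sum\eta_js_j$ we have
\be
r-b\kappa s=\sum_ja_j\,(r_j-b_j\kappa s_j).
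\ee
Since $p$ is log-concave and $a_j/b=\eta_j/b_j$,
\be
p(r-b\kappa s)^{1/b}\ge\prod_j
\bigl[p(r_j-b_j\kappa s_j)^{1/b_j}\bigr]^{\eta_j}.
\ee
We apply Eq.~(\ref{PL}) and raise the result to the power $b$. As
$b\eta_j=a_jb_j$, this gives $F(r,b)\ge\prod_jF(r_j,b_j)^{a_j}$, which is the
claim.

Integrating over $r$ we learn that $\log G(b,b\kappa)$ is concave in $b$. It
vanishes at $b=1$, so it lies below a line $(1-b)c$. Together with the left side
of Eq.~(\ref{main}) this says
\be
(1-b)A(b\kappa)\le\log G(b,b\kappa)\le(1-b)c .
\label{line}
\ee
Hence $A(b\kappa)\le c$ for $b<1$ and $A(b\kappa)\ge c$ for $b>1$. Now $A$ is
continuous. It is lower semicontinuous, as mutual information always is under
weak convergence. It is upper semicontinuous because $h(r)$ is, up to a constant,
$\av{|r|^2}/2$ minus the relative entropy of $r$ from a standard Gaussian, and
relative entropy is lower semicontinuous. So $c=A(\kappa)$, and setting
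$\kappa=\lambda/b$ in Eq.~(\ref{line}) proves Eq.~(\ref{main}).

Next we apply Jensen's inequality to Eq.~(\ref{Gx}), first in the inner average
and then in the outer one. This gives
\begin{align}
\av{e^{\theta x}}&\le G(1-\theta,\lambda),\nonumber\\
\av{e^{-\theta x}}&\le G\bigl(1/(1-\theta),\lambda\bigr)^{1-\theta},
\end{align}
and Eq.~(\ref{mgf}) follows from Eq.~(\ref{main}). In particular $x$ has
exponential moments, and
\be
\tfrac12\theta^2\,\Var x+O(\theta^3)\le
\theta\bigl[A\bigl(\lambda/(1-\theta)\bigr)-A(\lambda)\bigr].
\ee
Dividing by $\theta^2$ and letting $\theta\to0$ gives $\Var x\le2m$.

It remains to see that $0\le m\le k$. Equation~(\ref{main}) shows that $A$ is
nondecreasing. When $k=n$ we write
\be
A(\lambda)-n\log\lambda=[h(s+z/\lambda)-h(s)]+h(s)-h(z).
\ee
The bracket is the AMI, at amplitude $1/\lambda$, of the channel in which signal
and noise have exchanged roles. It is therefore nonincreasing in $\lambda$, and
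$m\le n$. When $k<n$ the components of $z$ orthogonal to the subspace of the
signal are observed directly. Conditioning on them expresses $A$ as an average
over $k$-dimensional channels with log-concave noise, so $A-k\log\lambda$ is
nonincreasing. This completes the proof of Eq.~(\ref{vargen}).

An example which attains these bounds is given by scalar $s$ and $z$, each with
density $e^{-y}$ on $y>0$. For $\alpha\lambda>1$ and $r>0$,
\be
\int\mu(ds)\,p(r-\lambda s)^\alpha
=\frac{e^{-r/\lambda}-e^{-\alpha r}}{\alpha\lambda-1}.
\label{expex}
\ee
Substituting $r=\lambda y$ we find
\be
G=\frac{\lambda}{(\alpha\lambda-1)^b}\int_0^\infty dy\,
e^{-by}\bigl(1-e^{-(\alpha\lambda-1)y}\bigr)^b .
\ee
The integral tends to $\alpha$ as $\lambda\to\infty$, so
$A_\alpha(\lambda)=\log(\alpha\lambda)+o(1)$. At $\alpha=1$,
Eq.~(\ref{expex}) is $P_R$, and it gives
\be
x=\log(\lambda-1)+s-z+z/\lambda+\varepsilon,
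\ee
with $0\le\varepsilon\le-\log(1-e^{-(\lambda-1)s})$. All moments of $\varepsilon$
tend to zero. Thus $A(\lambda)=\log\lambda+o(1)$, and $x-A$ approaches the
two-sided exponential law of $s-z$, whose variance is $2$. Since $m\le1$, the
constant in Eq.~(\ref{vargen}) is optimal. Since
$A_\alpha(\lambda)-A(\alpha\lambda)\to0$, Eq.~(\ref{main}) is optimal for every
$\alpha$ at once. Taking independent copies gives the same conclusions in any
dimension.

We now turn to Gaussian noise. A linear map, which leaves $x$ unchanged, makes
its covariance the unit matrix $\one$. Write $\xi=\lambda s$. By the relation of
Guo, Shamai and Verd\'u~\cite{gsv}, the slope is the error of the best estimate
of the signal,
\be
m=\bigl\langle\,|\xi-\av{\xi|r}|^2\bigr\rangle ,
\ee
and $A$ is a concave function of $\lambda^2$ which vanishes at zero. Therefore
$m\le2A$.

It is useful to add the noise gradually. Let $r_\tau=\xi+B_\tau$, with $B_\tau$ a
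standard Brownian motion and $r_1=r$. The density $e^{-U_\tau}$ of $r_\tau$ obeys
the heat equation, so
\be
\partial_\tau U=\tfrac12\Delta U-\tfrac12|\nabla U|^2 .
\label{heat}
\ee
Functions carrying the index $\tau$ are evaluated at $r_\tau$ inside averages. If
$C_\tau$ is the covariance of $\xi$ given $r_\tau$, differentiation of the
convolution gives
\be
\nabla U_\tau=\frac{r_\tau-\av{\xi|r_\tau}}{\tau},\qquad
H_\tau\equiv\nabla^2U_\tau=\frac{\one}{\tau}-\frac{C_\tau}{\tau^2}.
\ee
Log-concavity says that $H_\tau\ge0$. Hence $0\le C_\tau\le\tau\one$ and
$H_\tau\le\one/\tau$. The Fisher information $J(\tau)=\av{\tr H_\tau}$ satisfies
$J'=-\av{\tr H_\tau^2}$~\cite{villani}, so $J'\ge-J/\tau$, and
\be
\tau J(\tau)\ \mbox{is nondecreasing.}
\label{mono}
\ee
Moreover $n-\tau J(\tau)=\av{\tr C_\tau}/\tau$ is the slope $m$ at amplitude
$\lambda/\sqrt\tau$. So $J(1)=n-m$, and $m$ is nondecreasing in $\lambda$.

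The tail bound now follows. Concavity in $\lambda^2$ and monotonicity of $m$
give, respectively,
\begin{align}
A\bigl(\lambda/(1-\theta)\bigr)-A(\lambda)
&\le\tfrac12m\,[(1-\theta)^{-2}-1],\nonumber\\
A(\lambda)-A\bigl((1-\theta)\lambda\bigr)&\le-m\log(1-\theta).
\end{align}
For $\theta<1/2$ both are at most $m\theta/(1-2\theta)$. By Eq.~(\ref{mgf}),
\be
\log\av{e^{\pm\theta(x-A)}}\le\frac{m\theta^2}{1-2\theta},
\label{bern}
\ee
and Markov's inequality with $\theta/(1-2\theta)=\sqrt{u/m}$ yields
Eq.~(\ref{tail}). If $m=0$ then $x=0$ and there is nothing to prove.

For the lower bound in Eq.~(\ref{vargauss}) we hold $\xi$ fixed and regard
\be
x=U_1(\xi+z)-\tfrac12|z|^2-\tfrac n2\log2\pi
\label{xU}
\ee
as a function of $z$. Its gradient is $\xi-\av{\xi|r}$ and its Hessian is $-C_1$.
Following Houdr\'e and Kagan~\cite{houdre} we expand it in Hermite polynomials,
and we let $c_j$ be the squared norm of the part of degree $j\ge1$. The
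conditional variance is $\sum c_j$. The mean squares of the gradient and Hessian
are $\sum jc_j$ and $\sum j(j-1)c_j$. Now $j-j(j-1)/2\le1$ for every $j$.
Averaging over $\xi$ and using $C_1^2\le C_1$ we have
\be
\Var x\ge m-\tfrac12\av{\tr C_1^2}\ge\tfrac12m .
\ee

The upper bound requires more. Gaussian integration by parts shows that the
covariance of $U_1(\xi+z)$ with $|z|^2/2$ is $J(1)/2$, so Eq.~(\ref{xU}) gives
\be
\Var x=\Var U_1+\tfrac n2-J(1).
\label{ident}
\ee
Since $m=n-J(1)$, the bound $\Var x\le3m/2$ is equivalent to
\be
\Var U_1\le n-\tfrac12J(1).
\label{varent}
\ee
This sharpens the bound $n$ of~\cite{fmw} for a density which has been smoothed
by Gaussian noise. To prove it we use an inequality of Barthe and
Klartag~\cite[Prop.~10]{barthe}. For a log-concave probability measure and a
smooth $f$, with $f$ and $\nabla f$ square integrable and $\av{\nabla f}=0$,
\be
\Var f\le\sum_j\sup_{\av{|\nabla v|^2}\le1}\av{v\,\partial_jf}^2 ,
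\label{BK}
\ee
where $v$ ranges over locally Lipschitz, square integrable functions. Klartag and
Lehec~\cite{klartag} combined this inequality with the heat flow to study the
variance of $|s|^2$. Here we run the flow backward from the output.

Fix $0<\delta<1$ and let $\delta\le\tau\le1$. The derivatives of $H_\tau$ in
space are multiples of the cumulants of $\xi$ given $r_\tau$. This conditional
law is log-concave with covariance at most $\one$, so $H_\tau$ and each of these
derivatives are uniformly bounded. Put $\Lc=\partial_\tau+\frac12\Delta$, and
define a matrix field $M_\tau$ by
\be
\Lc M_\tau=H_\tau M_\tau,\qquad M_1=\one .
\label{M}
\ee
Explicitly, we iterate
$M_\tau=\one-\int_\tau^1d\sigma\,\Gamma_{\sigma-\tau}(H_\sigma M_\sigma)$, where
$\Gamma_t$ is convolution with a Gaussian of covariance $t\one$. The iteration
converges to a solution which is bounded together with each of its derivatives in
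space. All functions below therefore grow at most polynomially, and integration
by parts produces no boundary terms.

Let $D_\tau=\Gamma_{1-\tau}U_1$ and $g_\tau=\nabla D_\tau$. Then $D_\tau(r_\tau)$
is a martingale which ends at $U_1(r)$, and
\be
\Var U_1=\Var D_\delta+\int_\delta^1d\tau\,\av{|g_\tau|^2}.
\label{mart}
\ee
The reason for introducing $M$ is that its columns $M^j$ satisfy
\be
g^j=\nabla U\cdot M^j-\dv M^j ,
\label{flux}
\ee
where $g^j$ is the $j$th component of $g$. Indeed Eq.~(\ref{heat}) gives
$\Lc\nabla U=\nabla\Delta U-H\nabla U$. From this, Eq.~(\ref{M}), and the
symmetry of $H$, both $\Lc(\nabla U\cdot M^j)$ and $\Lc(\dv M^j)$ equal
\be
\nabla\Delta U\cdot M^j+\sum_{i,l}H_{il}\,\partial_lM_{ij}.
\ee
So the two sides of Eq.~(\ref{flux}) solve the same backward heat equation. They
grow at most linearly and agree at $\tau=1$, and hence they agree throughout.

Integrating Eq.~(\ref{flux}) by parts gives
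\be
\av{v\,g^j}=\av{M^j\cdot\nabla v}.
\label{parts}
\ee
In particular $\av{g}=0$. With $\|\cdot\|^2$ denoting the sum of squared entries,
Eq.~(\ref{BK}) and the Schwarz inequality yield
\be
\Var D_\delta\le\av{\|M_\delta\|^2}.
\label{start}
\ee
Now let $Q_\tau=\av{\tr M^\top HM}$. By Eq.~(\ref{M}),
\be
\frac{d}{d\tau}\av{\|M\|^2}=\av{\Lc\|M\|^2}=2Q_\tau+\av{\|\nabla M\|^2}.
\ee
For any vector field $w$ two integrations by parts give Bochner's identity,
\be
\av{(\nabla U\cdot w-\dv w)^2}=\av{w\cdot Hw}
+\sum_{i,l}\av{\partial_iw_l\,\partial_lw_i}.
\ee
The last sum is at most $\av{\|\nabla w\|^2}$. Taking $w=M^j$ and summing over
$j$, we find $\av{|g|^2}\le Q_\tau+\av{\|\nabla M\|^2}$. Consequently
\be
n-\av{\|M_\delta\|^2}\ge\int_\delta^1d\tau\,\bigl(\av{|g_\tau|^2}+Q_\tau\bigr).
\ee
When this is combined with Eqs.~(\ref{mart}) and (\ref{start}) the integrals of
$|g|^2$ cancel, leaving
\be
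\Var U_1\le n-\int_\delta^1d\tau\,Q_\tau .
\label{gain}
\ee

To estimate $Q_\tau$ we put $v=\partial_jU_\tau$ in Eq.~(\ref{parts}) and sum
over $j$. This shows that
\be
\av{\tr HM}=\av{g\cdot\nabla U}=\av{\Delta D_\tau}=\av{\Delta U_1}=J(1)
\ee
for every $\tau$. Since $H\ge0$,
\begin{align}
0&\le\av{\tr(M-\tau\one)^\top H(M-\tau\one)}\nonumber\\
&=Q_\tau-2\tau J(1)+\tau^2J(\tau).
\end{align}
By Eq.~(\ref{mono}), $\tau J(\tau)\le J(1)$, and so $Q_\tau\ge\tau J(1)$. We
insert this in Eq.~(\ref{gain}) and let $\delta\to0$. The result is
Eq.~(\ref{varent}), and Eq.~(\ref{vargauss}) is proved.

Both ends of the range in Eq.~(\ref{vargauss}) are reached in the limit of strong
signals. Let $s$ be a scalar with log-concave density $q$. The density of
$s+z/\lambda$ tends to $q$ almost everywhere, and for $\lambda\ge1$ it is bounded
by a fixed decaying exponential. By dominated convergence $\Var U_1$ tends to
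$\Var\log q(s)$, and $A-\log\lambda$ has a finite limit. As $m$ is monotone, the
latter forces $m\to1$. Then Eq.~(\ref{ident}) gives
\be
\frac{\Var x}{m}\to\frac12+\Var\log q(s).
\ee
This is $1/2$ for a uniform signal, $1$ for a Gaussian signal, and $3/2$ for an
exponential signal. The Gaussian signal of~\cite{amrt} thus sits at the exact
center of the allowed range. Some assumption on the signal is essential. If $s$
takes two values with unequal probabilities, then $m\to0$ as $\lambda\to\infty$,
while $P_I(x)$ splits into two separate peaks and its variance does not tend to
zero.

Since $n$ has disappeared, Eqs.~(\ref{vargauss}) and (\ref{tail}) also hold for
a waveform of finite mean energy in white Gaussian noise, provided its
finite-dimensional projections are log-concave. To see this we keep the first $n$
coefficients in an orthonormal basis. Their MI is
$\sum_{j\le n}(\xi_jr_j-\xi_j^2/2)-\log L_n$, where $L_n$ is the likelihood ratio
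of $r_1,\ldots,r_n$ against pure noise. By the Cameron--Martin theorem and
martingale convergence this tends almost surely to the MI of the waveform. The
estimation errors $m$ converge too, term by term under the summable bound
$\av{\xi_j^2}$. Finally $A$ and $m$ are bounded by the mean energy, so
Eq.~(\ref{bern}) lets us pass to the limit in the moments.

These results tell us when the AMI is a good summary. With Gaussian noise the
relative width $\sqrt{\Var x}/A$ is at most $\sqrt{3/A}$. So $P_I(x)$ is sharp
whenever the AMI is large, with no need for stationarity or ergodicity. For
Gaussian signals this criterion is due to Pinsker~\cite{pinsker}. For any
log-concave noise, Eq.~(\ref{main}) bounds Gallager's function
$E_0(\rho)=-\log G(1+\rho,\lambda)$ from below by $\rho A(\lambda/(1+\rho))$. By
his random coding theorem~\cite{gallager}, a code of $K$ words drawn
independently from $\mu$ then has mean error probability at most
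\be
\exp\Bigl\{-\rho\Bigl[A\Bigl(\frac{\lambda}{1+\rho}\Bigr)-\log K\Bigr]\Bigr\},
\qquad 0\le\rho\le1,
\ee
whatever the memory of the channel. At $\rho=1$ we learn that the cutoff rate
$E_0(1)$ is at least the AMI of the same signal at half the amplitude. The
exponential example shows that this gap of 6~dB cannot be reduced.

To apply the bounds to time series, let $V(t)$ be a stable autoregressive process
of order $d$, driven by independent innovations with a log-concave density. Then
$V(t+T)$ is a linear function of the last $d$ measurements plus independent
log-concave noise. This is the channel~(\ref{channel}) with $n=1$. The MI between
those measurements and $V(t+T)$ therefore has variance at most $2$, or an RMS
width of at most $2.05$ bits, for every delay $T$ and every $d$. For $d=1$ this is
the MI used in selecting a time delay. A source whose $P_I(x)$ is broader than
this cannot be such a linear process.

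In this note we have passed from the distribution of MI for Gaussian signals to
sharp bounds for all log-concave signals in additive log-concave noise. The
bounds do not cover chaotic attractors, whose invariant measures are seldom
log-concave, and we do not claim that the constants in the tail
bound~(\ref{tail}) are optimal. We also do not know whether $m$ is bounded by a
universal multiple of $A$ when the noise is not Gaussian. If it is, then by
Eq.~(\ref{vargen}) a large AMI will guarantee a sharp distribution of MI in all of
these channels.

\end{document}
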